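\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\cm}{\mathcal M}
\newcommand{\cf}{\mathcal F}
\newcommand{\cs}{\mathcal S}
\newcommand{\cg}{\mathcal G}
\newcommand{\cb}{\mathcal B}
\newcommand{\cw}{\mathcal W}
\newcommand{\nb}{\operatorname{nb}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{A dichotomy for algebras of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crapo and Schmitt proved that a point and a loop generate a free subalgebra of the restriction-contraction algebra of any minor-closed family that contains all freedom matroids. We show that this subalgebra is free if and only if the family contains all freedom matroids or all cycle matroids of fans. For every other minor-closed family, the connected matroids span a solvable Lie algebra, and no two elements of the algebra generate a free subalgebra of rank two.
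\end{abstract}

\maketitle

\section{Introduction}

A matroid $M$ on a set $S$ can be taken apart, along any subset $A$ of $S$, into the restriction $M|A$ and the contraction $M/A$. Schmitt \cite{sc} used these decompositions to attach a coalgebra to each minor-closed family $\cm$ of matroids. In the dual algebra $A(\cm)$, the product of two matroids records all the ways of assembling them into a member of $\cm$. It is natural to ask how the excluded minors of a family are reflected in the relations of its algebra.

The first result in this direction is due to Crapo and Schmitt \cite{cs1}. Over a field of characteristic zero, they showed that the two one-element matroids, point and loop, satisfy no relation in $A(\cm)$, provided that $\cm$ contains the freedom matroids of \cite{cr}. (These are now also called nested, or Schubert, matroids.) In \cite{cs2} they went on to prove that the whole of $A(\cm)$ is free when $\cm$ is closed under free products. Neither theorem applies to graphic matroids, or to the matroids representable over a given finite field, and a question of Abrams, recorded in \cite{cs1}, asks whether point and loop generate a free algebra in the case of graphs.

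Later work on matroid polytopes bears on this question. The coefficients of a matroid in the products of points and loops make up its $\cg$-invariant, which was introduced by Derksen \cite{de} and shown by Derksen and Fink \cite{df} to be universal among valuative invariants. Ferroni and Schr\"oter \cite[Appendix A]{fs1} proved that valuations are determined by their values on direct sums of series-parallel matroids. They did so by cutting lattice path matroids into so-called snakes; see also \cite{bi} and \cite{hsvv}. A positive answer to Abrams's question follows from these results, although we have not seen this pointed out. The ranks of the $\cg$-invariant on several particular minor-closed families are studied in \cite{fs2}.

In this paper we settle the matter for all minor-closed families. Our main result, Theorem \ref{thm:main}, states that point and loop generate a free subalgebra of $A(\cm)$ if and only if $\cm$ contains all freedom matroids or the cycle matroids of all fans. There are thus exactly two minimal families for which the conclusion of Crapo and Schmitt holds. The theorem also shows that freeness never fails narrowly. If $\cm$ omits one freedom matroid and one fan, then the Lie algebra spanned by all connected members of $\cm$ is solvable, and every finitely generated subalgebra of $A(\cm)$ has subexponential growth. As a consequence, we find all minor-closed families on which valuative invariants are determined.

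The sufficiency of fans comes from the decomposition into snakes mentioned above, and we claim no novelty for that argument, which is included for completeness. What we believe to be new is the converse, together with the result on unavoidable minors that underlies it (Theorem \ref{thm:minors}): a connected matroid that can be split into a connected restriction and a connected contraction, recursively and to great depth, has a large fan or any prescribed freedom matroid as a minor. The closest statements known to us concern branch-depth. DeVos, Kwon and Oum \cite{dko} conjectured that large branch-depth forces a large fan or a large uniform minor, and Gollin, Hendrey, Mayhew and Oum \cite{ghmo} proved this for matroids of bounded branch-width. As in \cite{ghmo}, we find fans as induced paths in fundamental graphs. Our notion of depth is a different one, being bounded on uniform matroids, and we make no assumption on width or representability.

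\section{The Lie algebra of connected matroids}\label{sec:lie}

We fix a field $K$ of characteristic zero. Families of matroids are nonempty and closed under isomorphism, and matroid terminology follows \cite{ox}. Connected matroids are required to be nonempty. The point $I=U_{1,1}$ and the loop $Z=U_{0,1}$ are connected. We write $M(S)$ for a matroid $M$ on the set $S$, and $[n]$ for $\{1,\dots,n\}$.

The {\it layers} of a chain $\emptyset=S_0\subseteq\cdots\subseteq S_k=S$ in $M(S)$ are the minors $(M|S_i)/S_{i-1}$. A union of bases of the layers, one from each, is a basis of $M$. Let $\binom{M}{N_1,\dots,N_k}$ be the number of chains whose layers are isomorphic, in order, to $N_1,\dots,N_k$. For a minor-closed family $\cm$, the algebra $A(\cm)$ of \cite{cs1} has the isomorphism classes in $\cm$ as a basis. It is associative, it is graded by number of elements, and its products are given by
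\begin{equation}\label{eq:prod}
N_1\cdots N_k=\sum_{M}\binom{M}{N_1,\dots,N_k}M,
\end{equation}
where $M$ runs over these isomorphism classes. A matroid outside $\cm$ is read as zero in $A(\cm)$.

Let $L(\cm)$ be the subspace of $A(\cm)$ spanned by the connected members of $\cm$. When $\cm$ is closed under direct sums, this is the space of primitive elements of a Hopf algebra, and the next lemma is standard.

\begin{lem}\label{lem:lie}
For any minor-closed family $\cm$, the subspace $L(\cm)$ is closed under the commutator $[x,y]=xy-yx$, and generates $A(\cm)$ as an algebra.
\end{lem}
\begin{proof}
Suppose that $N_1,\dots,N_k$ are connected. A layer of a direct sum is the direct sum of the corresponding layers of the summands, so a connected layer lies within a single component. Hence the coefficient of $M$ in \eqref{eq:prod} is zero if $M$ has more than $k$ components. If $M$ has exactly $k$ components, the coefficient is the number of ways of listing them so that the $i$th is isomorphic to $N_i$, and this number is symmetric in $N_1,\dots,N_k$.

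Taking $k=2$, we see that no disconnected matroid appears in $[N_1,N_2]$. Taking $N_1,\dots,N_k$ to be the components of some $M\in\cm$, we see that $N_1\cdots N_k$ is a positive integer multiple of $M$ plus a combination of matroids with fewer components. The second claim follows by induction on $k$.
\end{proof}

The derived series of a Lie algebra $L$ is given by $L^{(0)}=L$ and $L^{(k+1)}=[L^{(k)},L^{(k)}]$, and $L$ is {\it solvable} if some $L^{(k)}$ is zero. We make a parallel definition for matroids. A matroid is {\it $0$-deep} if it is connected. A matroid $M(S)$ is {\it $(k+1)$-deep} if it is connected and there is some $A\subseteq S$ for which both $M|A$ and $M/A$ are $k$-deep.

\begin{lem}\label{lem:deep}
Every element of $L(\cm)^{(k)}$ is a linear combination of $k$-deep members of $\cm$.
\end{lem}
\begin{proof}
Suppose that $N_1$ and $N_2$ are $k$-deep. Any matroid appearing in $[N_1,N_2]$ is connected, by Lemma \ref{lem:lie}, and appears in $N_1N_2$ or $N_2N_1$. It is therefore $(k+1)$-deep, and the result follows by induction.
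\end{proof}

\begin{exa}\label{exa:paving}
A $1$-deep matroid contains a circuit and has positive rank, so a $2$-deep matroid has rank at least two. If $M$ is uniform and $A$ contains a circuit, then $M/A$ has rank zero. Hence no uniform matroid is $2$-deep, and the relation
$$
\big[\,[I,Z],\,[I,[I,Z]]\,\big]=0
$$
holds in the algebra of uniform matroids. If $M$ is paving and $A$ contains a circuit, then $M/A$ has rank at most one. Hence $L(\cm)^{(3)}=0$ for the family $\cm$ of paving matroids.
\end{exa}

A finitely generated algebra has {\it subexponential growth} if the dimension of $K+V+\cdots+V^n$ is at most $e^{o(n)}$, for each finite-dimensional subspace $V$. It is enough to check this for one generating subspace, and the property passes to quotients and to finitely generated subalgebras. The free algebra on two generators does not have it.

The substance of the next proposition is that enveloping algebras of finitely generated solvable Lie algebras grow subexponentially. This is due to Lichtman \cite{li}, building on work of Smith \cite{sm}. We recall a short proof by generating functions, a method which Petrogradsky \cite{pe} has taken much further.

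\begin{pro}\label{pro:growth}
If $L(\cm)$ is solvable, then every finitely generated subalgebra of $A(\cm)$ has subexponential growth.
\end{pro}
\begin{proof}
By Lemma \ref{lem:lie}, such a subalgebra lies in one generated by finitely many elements of $L(\cm)$, say $p$ of them. The latter is a quotient of the enveloping algebra of $F/F^{(k)}$ for some $k$, where $F$ is the free Lie algebra on $p$ generators of degree one. Let $h_k(t)$ be the Hilbert series of this enveloping algebra. It suffices to show that $h_k(t)$ converges for $|t|<1$.

We have $h_0=1$, and we proceed by induction. By the Shirshov--Witt theorem (see \cite{re}), the Lie algebra $F^{(k)}$ is free on a set of homogeneous generators. Let $g(t)=\sum g_nt^n$ count these by degree, so that $g(t)$ is also the Hilbert series of $F^{(k)}/F^{(k+1)}$. The Poincar\'e--Birkhoff--Witt theorem gives
$$
\frac1{1-pt}=\frac{h_k(t)}{1-g(t)}
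\qquad\text{and}\qquad
h_{k+1}(t)=h_k(t)\prod_{n\geq1}(1-t^n)^{-g_n}.
$$
By the first equation, $g(t)=1-(1-pt)h_k(t)$ converges for $|t|<1$. For $0\leq t<1$ the logarithm of the product in the second equation is at most $g(t)/(1-t)$, and so $h_{k+1}(t)$ converges as well.
\end{proof}

\section{Words and greedy bases}\label{sec:words}

Suppose that the ground set of $M$ is linearly ordered. The {\it greedy basis} of $M$ consists of the elements that are not spanned by their predecessors. It is the only basis $B$ such that each element outside $B$ is spanned by earlier elements of $B$. Hence any other basis $B$ admits an exchange $(B\bs x)\cup y$, with $y<x$, that is again a basis. In particular, the greedy basis is the lexicographically first basis.

Let $\cw_n$ be the set of words of length $n$ on $\{0,1\}$, and let $|w|_1$ be the number of ones in a word $w$. The {\it word} of an ordering of $M$ has a $1$ in each position occupied by an element of the greedy basis, and a $0$ elsewhere. Write $c(w,M)$ for the number of orderings of $M$ having word $w$. The {\it $\cg$-invariant} \cite{de} of an $n$-element matroid $M$ is the element
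$$
\cg(M)=\sum_{w\in\cw_n}c(w,M)\,w
$$
of the vector space $K\{\cw_n\}$ with basis $\cw_n$.

Let $P_w\in A(\cm)$ be the product obtained from $w$ by substituting $I$ for $1$ and $Z$ for $0$. We say that {\it point and loop are free} in $A(\cm)$ if the elements $P_w$ are linearly independent. Let $d_n(\cm)$ be the dimension of the span of $\{P_w: w\in\cw_n\}$, so that point and loop are free exactly when $d_n(\cm)=2^n$ for all $n$.

\begin{lem}\label{lem:rank}
The $\cg$-invariants of the $n$-element members of $\cm$ span a space of dimension $d_n(\cm)$.
\end{lem}
\begin{proof}
By \eqref{eq:prod}, we have $P_w=\sum_M c(w,M)M$. The two dimensions are thus the row and column ranks of the matrix $(c(w,M))$.
\end{proof}

For $w=x_1\cdots x_n$, the {\it freedom matroid} $M_w$ is the matroid on $[n]$ whose bases are the sets $B$ satisfying
$$
|B\cap[k]|\leq|x_1\cdots x_k|_1\quad\text{for all $k\in[n]$, with equality for $k=n$.}
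$$
The family $\cf$ of all matroids isomorphic to some $M_w$ is minor-closed, and contains the uniform matroids. In view of Lemma \ref{lem:rank}, the main theorem of \cite{cs1} may be stated as follows.

\begin{thm}[\cite{cs1}]\label{thm:cs}
For each $n$, the elements $\cg(M_w)$, with $w\in\cw_n$, form a basis of $K\{\cw_n\}$.
\end{thm}

We write $D_n$ for the freedom matroid of the word $1010\cdots10$ of length $2n$, with its elements renamed $a_1,b_1,\dots,a_n,b_n$. Apart from a loop and an isthmus, it is a Catalan matroid in the sense of \cite{bmn}. Setting $E_j=\{a_1,b_1,\dots,a_j,b_j\}$, the bases of $D_n$ are the $n$-element sets $X$ such that $|X\cap E_j|\leq j$ for all $j$. Note that $D_n|E_j=D_j$.

\begin{lem}\label{lem:catalan}
Every freedom matroid on $n$ elements is isomorphic to a minor of $D_n$.
\end{lem}
\begin{proof}
Given $w=x_1\cdots x_n$, contract $a_i$ if $x_i=0$ and delete $b_i$ if $x_i=1$. One element remains for each index $i$. A set $Y$ of remaining elements is a basis of the minor exactly when $Y\cup\{a_i:x_i=0\}$ is a basis of $D_n$. This means that $|Y\cap E_j|\leq|x_1\cdots x_j|_1$ for all $j$, with equality for $j=n$.
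\end{proof}

\section{Fans and lattice path matroids}\label{sec:fans}

Consider the graph formed from a path on $n$ vertices by joining each of them to a new vertex, the hub. It has $n$ {\it spokes} $s_1,\dots,s_n$ and $n-1$ {\it rim edges} $r_1,\dots,r_{n-1}$, where $\{s_i,r_i,s_{i+1}\}$ is a triangle. Its cycle matroid is the {\it fan} $\Phi_n$. Let $\cs$ be the family of all matroids isomorphic to minors of fans. Deleting $r_p$ from $\Phi_{p+q}$ leaves $\Phi_p\oplus\Phi_q$. Hence $\Phi_p$ is a minor of every larger fan, and $\cs$ is closed under direct sums.

In this section we show that the $\cg$-invariants of members of $\cs$ span $K\{\cw_n\}$, following the decomposition used in \cite{bi} and \cite[Appendix A]{fs1}. The first lemma is a special case of the fact that $\cg$ is valuative \cite{de}.

\begin{lem}\label{lem:split}
Let $M(S)$ be a matroid, $A\subseteq S$, and $c$ an integer. Suppose that the bases $B$ of $M$ satisfying $|B\cap A|\leq c$, $|B\cap A|\geq c$ and $|B\cap A|=c$ are, respectively, the bases of matroids $M^-$, $M^+$ and $M^0$. Then
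$$
\cg(M)=\cg(M^-)+\cg(M^+)-\cg(M^0).
$$
\end{lem}
\begin{proof}
Fix an ordering of $S$, and let $B$, $B^-$, $B^+$ and $B^0$ be the four greedy bases. It suffices to show that $\{B,B^0\}=\{B^-,B^+\}$ as multisets. Replacing $A$ by its complement if necessary, we may assume that $|B\cap A|\leq c$, so that $B^-=B$. If $|B^+\cap A|>c$, then $B^+\neq B$, and a single exchange turns $B^+$ into a lexicographically earlier basis of $M$. This basis meets $A$ in at least $c$ elements, contrary to the choice of $B^+$. So $B^+$ is a basis of $M^0$, and therefore $B^+=B^0$.
\end{proof}

The {\it path} of a set $B\subseteq[n]$ is the function $k\mapsto|B\cap[k]|$ on $\{0,\dots,n\}$. If $l\leq u$ are paths with $l(n)=u(n)$, then the sets whose paths lie between $l$ and $u$ are the bases of a matroid $M[l,u]$, called a {\it lattice path matroid} \cite{bmn}. Each $M_w$ is of this form.

\begin{lem}\label{lem:thin}
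If $u(k)-l(k)\leq1$ for all $k$, then $M[l,u]$ belongs to $\cs$.
\end{lem}
\begin{proof}
For a word $y=y_1\cdots y_n$ and a set $B\subseteq[n]$, put $\varepsilon_k=|B\cap[k]|-|y_1\cdots y_k|_1$. Let $\cb(y)$ be the family of all $B$ such that $\varepsilon_k\in\{0,1\}$ for every $k$ and $\varepsilon_n=1$. We claim that $\cb(y)$, if nonempty, is the family of bases of a member of $\cs$.

First let $y=0101\cdots0$, and label its positions $s_1,r_1,s_2,\dots,s_m$. The sequence $\varepsilon_k$ rises at each spoke in $B$, falls at each rim edge not in $B$, and is otherwise unchanged. Thus $B\in\cb(y)$ if and only if these two kinds of edges alternate, beginning and ending with a spoke. This says that each of the segments into which the missing edges cut the rim is joined to the hub by exactly one spoke of $B$. In other words, $\cb(y)$ is the family of bases of $\Phi_m$.

An arbitrary word $y$ is a subword of such an alternating word. The bases of $\Phi_m$ that contain all unused rim edges and no unused spokes correspond precisely to the members of $\cb(y)$, because for these bases $\varepsilon_k$ does not change at unused positions. Contracting the unused rim edges and deleting the unused spokes proves the claim.

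We now use induction on $n$. Matroids with at most one element are minors of $\Phi_2$, so let $n\geq2$. If $l(k)=u(k)$ for some $0<k<n$, then $M[l,u]$ is the direct sum of two smaller lattice path matroids satisfying the hypothesis. Otherwise $u(k)=l(k)+1$ for $0<k<n$, which forces $l(n)=l(n-1)+1$. The family of bases of $M[l,u]$ is then $\cb(y)$, where $y_k=l(k)-l(k-1)$ for $k<n$, and $y_n=0$.
\end{proof}

\begin{pro}\label{pro:fans}
The $\cg$-invariant of any lattice path matroid is an integer combination of $\cg$-invariants of members of $\cs$. Hence $d_n(\cs)=2^n$ for all $n$.
\end{pro}
\begin{proof}
We use induction on the number of bases of $M=M[l,u]$. By Lemma \ref{lem:thin}, we may assume that $l(k)<c<u(k)$ for some integers $k$ and $c$. Consider the three families of bases whose paths have value at most $c$, at least $c$, and exactly $c$ at $k$. They are nonempty, since one can pass from $l$ to $u$ by single basis exchanges, and each omits $l$ or $u$. The paths in each family are closed under pointwise minimum and maximum, so the family consists of all paths between its lowest and highest members. Thus each defines a lattice path matroid with fewer bases than $M$, and Lemma \ref{lem:split} applies with $A=[k]$. The last statement follows from Theorem \ref{thm:cs} and Lemma \ref{lem:rank}.
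\end{proof}

\begin{exa}
For $M=U_{2,4}$, $k=2$ and $c=1$, both $M^-$ and $M^+$ are isomorphic to $M_{1010}$, a triangle with one edge doubled, while $M^0=U_{1,2}\oplus U_{1,2}$. Lemma \ref{lem:split} reads
$$
24\,(1100)=2\big(20\,(1100)+4\,(1010)\big)-\big(16\,(1100)+8\,(1010)\big).
$$
Here $U_{2,4}$ belongs to $\cf$ but, not being graphic, does not belong to $\cs$. On the other hand, $M^0$ belongs to $\cs$ but not to $\cf$. So neither family contains the other.
\end{exa}

\section{Towers in ordered graphs}\label{sec:towers}

In this section all graphs are finite and simple, and have linearly ordered vertex sets. For sets of vertices $X$ and $Y$, we write $X<Y$ if every element of $X$ precedes every element of $Y$. A set of vertices is {\it connected} if it is nonempty and induces a connected subgraph. We write $\nb(v)$ for the set consisting of a vertex $v$ and its neighbors. A graph is {\it $\ell$-short} if it has no induced path with $\ell$ vertices.

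A {\it $0$-tower} is a connected set, and a {\it $(k+1)$-tower} is a connected set that contains two $k$-towers $X<Y$. Any connected set containing a $k$-tower is itself a $k$-tower. In particular, a $k$-tower is a $j$-tower for all $j\leq k$.

We begin with an adaptation of the path argument of Gy\'arf\'as \cite{gy}.

\begin{lem}\label{lem:gyarfas}
Let $\ell\geq1$ and $g\geq0$, and let $f$ be an integer-valued function with $f(j)\geq j$ for all $j\geq0$. There exists $k$ with the following property. Every $k$-tower in an $\ell$-short graph contains a vertex $v$ and, for some $j\geq g$, an $f(j)$-tower $X$, such that every $j$-tower contained in $X$ meets $\nb(v)$.
\end{lem}
\begin{proof}
Put $j_\ell=g$ and $j_{i-1}=f(j_i)$ for $i=\ell,\dots,1$, and let $k=j_0$. Suppose that the conclusion fails for a $k$-tower $X_0$, and choose any $v_1\in X_0$.

Let $1\leq i\leq\ell$, and assume that we have a $j_{i-1}$-tower $X_{i-1}\subseteq X_0$ and a vertex $v_i\in X_0$ such that $\nb(v_i)$ meets $X_{i-1}$. Since $j_{i-1}=f(j_i)$ and $j_i\geq g$, our supposition provides a $j_i$-tower in $X_{i-1}\bs\nb(v_i)$. Let $X_i$ be the component of $X_{i-1}\bs\nb(v_i)$ that contains it. Then $X_i$ is a $j_i$-tower and a proper subset of the connected set $X_{i-1}$, so some $v_{i+1}\in X_{i-1}\bs X_i$ has a neighbor in $X_i$. Because $X_i$ is a component, $v_{i+1}$ lies in $\nb(v_i)$. Because $v_i$ has no neighbor in $X_i$, we have $v_{i+1}\neq v_i$. Thus $v_{i+1}$ is adjacent to $v_i$, and the construction continues.

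For $q\geq i+2$ we have $v_q\in X_{q-2}\subseteq X_i$, and so $v_q\notin\nb(v_i)$. Hence $v_1,\dots,v_\ell$ is an induced path, a contradiction.
\end{proof}

\begin{lem}\label{lem:chain}
Fix $\ell\geq1$. For all $m\geq1$ and $g\geq0$ there exists $k=k(m,g)$ such that every $k$-tower in an $\ell$-short graph contains $g$-towers $T_1<\cdots<T_m$, any two of which are joined by an edge.
\end{lem}
\begin{proof}
Take $k(1,g)=g$. For $m>1$, let $k(m,g)$ be given by Lemma \ref{lem:gyarfas}, with $f(j)=1+\max\{j,k(m-1,j)\}$. In a $k(m,g)$-tower, choose $v$, $j$ and $X$ as in that lemma. The set $X$ contains two $(f(j)-1)$-towers $X_1<X_2$, and at least one of $\{v\}<X_2$ and $X_1<\{v\}$ holds.

Suppose that $\{v\}<X_2$. By induction, $X_2$ contains $j$-towers $T_2<\cdots<T_m$, any two joined by an edge. Each of them meets $\nb(v)$ and does not contain $v$, and so contains a neighbor of $v$. The $j$-tower $X_1$ also meets $\nb(v)$. Hence $T_1=X_1\cup\{v\}$ is connected, and is thus a $j$-tower. We have $T_1<T_2$, and $T_1$ is joined to each of $T_2,\dots,T_m$. Since $j\geq g$, these sets are as required.

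If $X_1<\{v\}$, we argue in the same way, finding $T_1,\dots,T_{m-1}$ in $X_1$ and taking $T_m=X_2\cup\{v\}$.
\end{proof}

The coloring of quadruples in the next proof follows Galvin, Rival and Sands \cite{grs}.

\begin{pro}\label{pro:half}
For all $\ell,t\geq1$ there exists $k$ such that every $k$-tower in an $\ell$-short graph contains vertices $a_1<b_1<\cdots<a_t<b_t$, with $a_i$ adjacent to $b_j$ whenever $i\leq j$.
\end{pro}
\begin{proof}
Let $m$ be large, in terms of $\ell$ and $t$, and use Lemma \ref{lem:chain} to obtain connected sets $T_1<\cdots<T_m$, any two joined by an edge. Choose $x_i\in T_i$ for each $i$. For $i<j$, let $Q_{i,j}$ be a shortest path from $x_i$ to $x_j$ within $T_i\cup T_j$. It is induced, and so has fewer than $\ell$ vertices. Write $Q_{i,j}(p)$ for its $p$th vertex.

For indices $i<j<i'<j'$ we have $Q_{i,j}<Q_{i',j'}$. Color this quadruple with some pair $(p,q)$ such that $Q_{i,j}(p)$ is adjacent to $Q_{i',j'}(q)$, or with the color $0$ if there is no such pair. At most $\ell^2$ colors are used. By Ramsey's theorem, if $m$ is large enough there are $s=\max\{4t,\ell+1\}$ indices all of whose quadruples have the same color. Renumber these indices as $1,\dots,s$.

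Suppose that the color is $0$. The union of the paths $Q_{i,i+1}$, for $1\leq i<s$, is connected. Give each of its vertices the least label $i$ for which it lies on $Q_{i,i+1}$. The labels of adjacent vertices differ by at most one, while $x_1$ and $x_s$ have labels $1$ and $s-1$. So a shortest path from $x_1$ to $x_s$ within the union has at least $s-1\geq\ell$ vertices. This is impossible, since the path is induced.

The color is therefore a pair $(p,q)$, and we may take $a_i=Q_{4i-3,4i-2}(p)$ and $b_i=Q_{4i-1,4i}(q)$.
\end{proof}

\section{Minors of deep matroids}\label{sec:minors}

Let $B$ be a basis of $M(S)$. The {\it fundamental graph} $\Gamma(M,B)$ is the bipartite graph on $S$ in which $x\in B$ is adjacent to $y\notin B$ if $(B\bs x)\cup y$ is a basis, that is, if $x$ lies in the fundamental circuit of $y$. The components of $\Gamma(M,B)$ are those of $M$ (see \cite[Proposition 4.3.2]{ox}), and so do not depend on $B$.

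For $X\subseteq S$, let $M_B[X]$ be the minor on $X$ obtained by contracting $B\bs X$ and deleting the other elements outside $X$. Then, for $Y\subseteq X$,
\begin{equation}\label{eq:minor}
\text{$Y$ is a basis of $M_B[X]$}\iff\text{$Y\cup(B\bs X)$ is a basis of $M$.}
\end{equation}
Hence $B\cap X$ is a basis of $M_B[X]$, and its fundamental graph is the subgraph of $\Gamma(M,B)$ induced by $X$. If $B\cap A$ spans a set $A$, then $M_B[A]=M|A$ and $M_B[S\bs A]=M/A$.

The following fact is well known; compare \cite{ghmo}.

\begin{lem}\label{lem:path}
If $\Gamma(M,B)$ has an induced path with $2n$ vertices, then $M$ has a minor isomorphic to $\Phi_n$.
\end{lem}
\begin{proof}
Let $B'\subseteq S$, and consider the subgraph of $\Gamma(M,B)$ induced by the symmetric difference of $B$ and $B'$. If $B'$ is a basis, then this subgraph has a perfect matching \cite{br}. If it has exactly one perfect matching, then $B'$ is a basis \cite{kr}. A forest has at most one perfect matching, so a matroid whose fundamental graph is a forest is determined by that graph and the basis.

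The given path contains a subpath $X$ with $2n-1$ vertices and both ends in $B$. The fundamental graph of $\Phi_n$ with respect to its spokes is a path of the same kind. Hence $M_B[X]\cong\Phi_n$.
\end{proof}

\begin{lem}\label{lem:tower}
If $M(S)$ is $k$-deep, then $S$ has a linear ordering, with greedy basis $B$, for which $S$ is a $k$-tower in $\Gamma(M,B)$.
\end{lem}
\begin{proof}
For $k=0$, any ordering will do. For $k>0$, choose $A$ such that $M|A$ and $M/A$ are $(k-1)$-deep. Order each of them by induction, and let $A$ precede $S\bs A$. The greedy basis $B$ of $M$ is the union of the greedy bases of $M|A=M_B[A]$ and $M/A=M_B[S\bs A]$. So $A$ and $S\bs A$ are $(k-1)$-towers in $\Gamma(M,B)$. The set $S$ is connected because $M$ is.
\end{proof}

A {\it staircase} of length $m\geq1$ is a matroid $N$ on $E_m=\{a_1,b_1,\dots,a_m,b_m\}$ having $B=\{a_1,\dots,a_m\}$ as a basis, in which the fundamental circuit of $b_j$ is $\{a_1,\dots,a_j,b_j\}$, for all $j$. A staircase is connected. Since $E_j$ has rank $j$, every basis of $N$ is a basis of $D_m$.

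For nonempty $J\subseteq[m]$, we write $E_J=\{a_j,b_j:j\in J\}$ and $N_J=N_B[E_J]$. After renumbering $J$ in increasing order, $N_J$ is a staircase of length $|J|$. We have $(N_J)_{J'}=N_{J'}$ for $J'\subseteq J$. If $J=\{p+1,\dots,q\}$ is an interval, then $N_J$ is the layer $(N|E_q)/E_p$.

\begin{exa}
Consider a path $v_0,\dots,v_m$ with edges $a_j=v_{j-1}v_j$, together with further edges $b_j=v_0v_j$. The cycle matroid of this graph is a staircase, namely the fan $\Phi_m$ with its first spoke doubled. For $m=3$, the triangle $\{b_2,a_3,b_3\}$ is a basis of $D_3$ but not of this staircase. The next proof shows that any such defect, if repeated uniformly, produces a fan.
\end{exa}

\begin{pro}\label{pro:stair}
For each $n\geq1$ there exists $m$ such that every staircase of length $m$ has a minor isomorphic to $\Phi_n$ or $D_n$.
\end{pro}
\begin{proof}
There are finitely many staircases of each length. Given a sufficiently long staircase, we apply Ramsey's theorem to the $s$-element sets of indices, for $s=1,\dots,n$ in turn. This yields a minor $N$ that is a staircase of length $2n^2$ with the following property: for each $s\leq n$, all the $N_J$ with $|J|=s$ are equal, after renumbering, to one staircase $H_s$. If $H_n=D_n$ we are done. Otherwise let $s$ be least such that $H_s\neq D_s$. Then $s\geq2$, and some basis $X$ of $D_s$ is not a basis of $H_s$.

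Suppose that $|X\cap E_j|=j$ for some $0<j<s$. Then $X\cap E_j$ is a basis of $D_j=H_j$, and $X\bs E_j$ is, after renumbering, a basis of $D_{s-j}=H_{s-j}$. These are the layers $H_s|E_j$ and $H_s/E_j$, so $X$ is a basis of $H_s$, a contradiction. Therefore
$$
|X\cap E_j|\leq j-1\qquad\text{for $0<j<s$.}
$$
It follows that $X$ avoids $a_1$ and $b_1$, and contains $a_s$ and $b_s$. Since $\{a_2,b_2\}$ is a basis of any staircase of length two, we have $s\geq3$. By the same inequalities, $Y=X\bs\{a_s,b_s\}$ is, after renumbering, a basis of $D_{s-2}=H_{s-2}$.

Now discard the last indices of $N$ so that its length is $2n(s-2)$, and let $B$ be its basis $\{a_1,a_2,\dots\}$. Cut the indices into consecutive intervals $J_1,\dots,J_{2n}$ of size $s-2$. Put $S_p=E_{J_p}$, and let $Y_p\subseteq S_p$ be the copy of $Y$ on the indices $J_p$. Then $Y_p$ is a basis of the layer $N_{J_p}$. Moreover, if $i$ precedes $J_p$ and $j$ follows it, then $N_{\{i\}\cup J_p\cup\{j\}}$ is a copy of $H_s$, and so
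\begin{equation}\label{eq:defect}
\text{$Y_p\cup\{a_j,b_j\}$ is not a basis of $N_{\{i\}\cup J_p\cup\{j\}}$.}
\end{equation}
The set $C=Y_1\cup\cdots\cup Y_{2n}$ is a basis of $N$, being a union of bases of successive layers.

Fix $p$ with $1<p<2n$, and let $S^-$ and $S^+$ be the unions of the sets $S_q$ with $q<p$ and $q>p$, respectively. We claim that $\Gamma(N,C)$ has no edge between $S^-$ and $S^+$.

To see this, consider $B_p=(B\bs S_p)\cup Y_p$, which is again a union of bases of layers, and thus a basis of $N$. If $b_i\in S^-$, its fundamental circuit with respect to $B_p$ is still $\{a_1,\dots,a_i,b_i\}$, which lies in $S^-$. If $a_i\in S^-$ and $b_j\in S^+$, then, writing $J=\{i\}\cup J_p\cup\{j\}$, we have
$$
(B_p\bs a_i)\cup b_j=\big(Y_p\cup\{a_j,b_j\}\big)\cup(B\bs E_J),
$$
and this is not a basis of $N$, by \eqref{eq:minor} and \eqref{eq:defect}. So $\Gamma(N,B_p)$ has no edge between $S^-$ and $S^+$. Now $B_p$ and $C$ agree on $S_p$, and therefore
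$$
N_{B_p}[S^-\cup S^+]=N_C[S^-\cup S^+].
$$
The left side shows that $S^-$ is a union of components of this minor. The right side then gives the claim.

Thus each edge of $\Gamma(N,C)$ lies within some $S_p$ or joins $S_p$ to $S_{p+1}$. The graph is connected, because $N$ is. A shortest path from $S_1$ to $S_{2n}$ is induced and has at least $2n$ vertices, and so Lemma \ref{lem:path} gives a minor isomorphic to $\Phi_n$.
\end{proof}

\begin{thm}\label{thm:minors}
For each $n\geq1$ there exists $k$ such that every $k$-deep matroid has a minor isomorphic to $\Phi_n$ or $D_n$.
\end{thm}
\begin{proof}
Take $m$ from Proposition \ref{pro:stair}, and then $k$ from Proposition \ref{pro:half}, with $\ell=2n$ and $t=m$. Let $M$ be $k$-deep, ordered as in Lemma \ref{lem:tower}, with greedy basis $B$. By Lemma \ref{lem:path}, we may assume that $\Gamma(M,B)$ is $2n$-short. It then contains vertices $a_1<b_1<\cdots<a_m<b_m$, with $a_i$ adjacent to $b_j$ for $i\leq j$.

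Since $B$ is greedy, the earlier end of every edge lies in $B$ and the later end lies outside $B$. Hence $a_i\in B$ and $b_i\notin B$ for all $i$, and $a_i$ is not adjacent to $b_j$ when $i>j$. So $M_B[\{a_1,b_1,\dots,a_m,b_m\}]$ is a staircase of length $m$, and Proposition \ref{pro:stair} applies.
\end{proof}

\section{The algebra of a minor-closed family}\label{sec:main}

We can now prove our main theorem. The hypothesis on the characteristic of $K$ is needed, because $I^p=p!\,U_{p,p}$ vanishes in characteristic $p$.

\begin{thm}\label{thm:main}
Let $\cm$ be a minor-closed family of matroids, and $K$ a field of characteristic zero. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cm$ contains all freedom matroids or all fans;
\item[(b)] point and loop are free in $A(\cm)$;
\item[(c)] $A(\cm)$ has a subalgebra that is free on two generators;
\item[(d)] the Lie algebra $L(\cm)$ is not solvable.
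\end{enumerate}
If these conditions fail, then every finitely generated subalgebra of $A(\cm)$ has subexponential growth.
\end{thm}
\begin{proof}
If (a) holds, then $\cm$ contains $\cf$ or $\cs$. By Theorem \ref{thm:cs} or Proposition \ref{pro:fans}, the $\cg$-invariants of its $n$-element members span $K\{\cw_n\}$ for every $n$, and (b) follows from Lemma \ref{lem:rank}. Clearly (b) implies (c). Proposition \ref{pro:growth} shows that (c) implies (d), and also gives the final statement.

Suppose that (d) holds. By Lemma \ref{lem:deep}, the family $\cm$ has a $k$-deep member for every $k$. By Theorem \ref{thm:minors}, it contains $\Phi_n$ or $D_n$ for every $n$, and one of these alternatives occurs for infinitely many $n$. In the first case $\cm$ contains all fans. In the second it contains all freedom matroids, by Lemma \ref{lem:catalan}.
\end{proof}

The theorem shows that $\cf$ and $\cs$ are the only minimal families in which point and loop are free. It can also be phrased in terms of excluded minors: point and loop satisfy a relation in $A(\cm)$ if and only if some excluded minor of $\cm$ belongs to $\cf$ and some excluded minor belongs to $\cs$. In that case they satisfy every relation in some term of the derived series of the free Lie algebra on two letters, as in Example \ref{exa:paving}.

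\begin{cor}\label{cor:finite}
Suppose that the minor-closed family $\cm$ omits some uniform matroid, as it does if all its members are representable over a fixed finite field. Then point and loop are free in $A(\cm)$ if and only if $\cm$ contains all fans.
\end{cor}
\begin{proof}
Uniform matroids are freedom matroids, so $\cm$ does not contain $\cf$.
\end{proof}

\begin{exa}
Point and loop are free in the algebras of binary, regular, graphic, cographic and series-parallel matroids. The same holds in the restriction-contraction algebra of graphs, where we allow loops and multiple edges and disregard isolated vertices. Indeed, the coefficient of a graph in the product of edges and loops prescribed by a word $w$ is $c(w,M)$, where $M$ is the cycle matroid of the graph. This answers the question of Abrams. By Corollary \ref{cor:finite}, freeness is lost from any of the five families above as soon as a single fan is excluded as a minor.
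\end{exa}

The next corollary gives a necessary condition to set beside the sufficient condition of \cite{cs2}. We do not determine here the families for which the whole algebra is free.

\begin{cor}
Suppose that the minor-closed family $\cm$ contains $I$ and $Z$. If $A(\cm)$ is a free algebra, then $\cm$ contains all freedom matroids or all fans.
\end{cor}
\begin{proof}
The quotient of $A(\cm)$ by its elements of degree at least two has basis $\{1,I,Z\}$, and cannot be generated by one element. So $A(\cm)$ is free on at least two generators, and condition (c) holds.
\end{proof}

We conclude by restating the dichotomy for valuative invariants, that is, isomorphism invariants that respect the linear relations among indicator functions of matroid base polytopes. By \cite{de} and \cite[Theorem 1.4]{df}, the $K$-valued valuative invariants of $n$-element matroids are exactly the maps $M\mapsto\varphi(\cg(M))$, where $\varphi$ is a linear functional on $K\{\cw_n\}$.

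\begin{cor}
Let $\cm$ be a minor-closed family. If $\cm$ contains all freedom matroids or all fans, then every $K$-valued valuative invariant is determined by its values on $\cm$. Otherwise, the $2^n$-dimensional space of such invariants of $n$-element matroids restricts on $\cm$ to a space of dimension at most $e^{o(n)}$.
\end{cor}
\begin{proof}
The full space has dimension $2^n$ by Theorem \ref{thm:cs}, and the restricted space has dimension $d_n(\cm)$ by Lemma \ref{lem:rank}. According to Theorem \ref{thm:main}, we have $d_n(\cm)=2^n$ in the first case, and $d_n(\cm)\leq e^{o(n)}$ in the second.
\end{proof}

\end{document}
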